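# A Short Proof of Optimal Shrinkage for Condition Number Loss in the Spiked Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donoho and Ghorbani determined the smallest relative condition number loss that an orthogonally equivariant covariance estimator can reach in the spiked model, and gave a data-driven eigenvalue shrinker that reaches it. We give a short proof of both statements, for the same shrinker and every aspect ratio.

The lower bound compares two quadratic forms at a few vectors in one plane, and holds for all equivariant estimators at once. The upper bound follows from the monotonicity of one linear-fractional function. From random matrix theory we import only limit theorems for eigenvalues. The proof also covers repeated spikes, which the original proof excludes.

## 1. Introduction

It has been understood since the work of Stein [13] that the eigenvalues of a large empirical covariance matrix ought to be shrunk. How to shrink them depends on the population spectrum and on the loss. Ledoit and Wolf [9] treat general spectra, and Donoho, Gavish and Johnstone [5] treat 26 losses in Johnstone's spiked model [8].

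Those losses can be optimized one spike at a time. Donoho and Ghorbani [6] solved a problem in which the spikes interact: estimation under relative condition number loss, which controls the worst-case performance of plug-in portfolios and linear discriminants. This note reproves their main result.

### 1.1 Our Setting

Let $X$ be an $n\times p$ data matrix. The matrix $S=X'X/n$ has eigenvalues $\lambda_{1,n}\ge\dots\ge\lambda_{p,n}$ and orthonormal eigenvectors $v_1,\dots,v_p$. Estimators $\hat\Sigma=\hat\Sigma(S)$ are symmetric and nonnegative definite. The assumptions are those of [6], except that ties among the spikes are allowed.

- **[κ-Loss]** The loss is $L(\hat\Sigma,\Sigma)=\kappa(\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2})$, where $\kappa$ is the condition number. It is infinite for singular $\hat\Sigma$.
- **[Equivariance]** The class OE consists of the estimators with $\hat\Sigma(O'SO)=O'\hat\Sigma(S)O$ for every orthogonal $O$.
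- **[Spike]** $\Sigma=I+\sum_{i=1}^r(\ell_i-1)u_iu_i'$, where the $u_i$ are orthonormal, and $r$ and $\ell_1\ge\dots\ge\ell_r>1$ are fixed.
- **[PGA]** Growth is proportional: $\gamma_n=p/n\to\gamma\in(0,\infty)$.
- **[Distribution]** $X=Z\Sigma^{1/2}$, where $Z$ is the $n\times p$ corner of an array of independent $N(0,1)$ variables.

### 1.2 Optimality

Put $\ell_1^+=1+\tfrac12\big(\gamma+\sqrt{\gamma^2+8\gamma}\big)$. With $x=\ell-1$, define

$$
\kappa_1^*(\ell;\gamma)=\begin{cases}\ell, & \ell<\ell_1^+,\\[1mm] \dfrac{1+\rho}{1-\rho}, & \ell\ge\ell_1^+,\end{cases}
\qquad\text{where}\quad
\rho=\rho(\ell)=\sqrt{\frac{\gamma(x^2-\gamma)}{x\,((1+\gamma)x+2\gamma)}}. \tag{1.1}
$$

The next two statements are Theorems 1.2.1 and 1.2.2 of [6].

**Theorem 1.1 (Optimal Asymptotic Loss).** *Almost surely,*
$$\lim_{n\to\infty}\ \inf_{\hat\Sigma\in OE}L(\hat\Sigma,\Sigma)=\kappa_1^*(\ell_1;\gamma).$$

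The infimum is taken separately for each realization, so it includes oracles that see both $S$ and $\Sigma$.

**Theorem 1.2 (Asymptotically Optimal Nonlinearity).** *Let $\hat\Sigma^e$ be the data-driven estimator of [6], recalled in Section 4.3. Almost surely,*
$$\lim_{n\to\infty}L(\hat\Sigma^e,\Sigma)=\kappa_1^*(\ell_1;\gamma).$$

### 1.3 Insights

Three observations shorten the proof.

1. *One plane suffices.* On the span of $u_1$ and $v_1$, every equivariant estimator is a diagonal quadratic form, so it is unchanged when one coordinate changes sign. Comparing with the effect of that sign change on $\Sigma$ gives the lower bound for $\ell_1\ge\ell_1^+$.

2. *The bulk needs only a one-sided bound.* Scale the estimator so that $\hat\Sigma\preceq\Sigma$. Its $j$th eigenvalue is then at most $v_j'\Sigma v_j$, however it was chosen. Since $u_1$ is spread thinly over the bulk eigenvectors, this gives the lower bound for $\ell_1<\ell_1^+$.

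3. *The free eigenvalue is linear-fractional.* Above its threshold, the optimal shrinker holds one eigenvalue of each $2\times2$ block fixed. The other is a linear-fractional function of the spike, so it only needs to be checked at two endpoints.

### 1.4 Relation to Earlier Work

The theorems, the shrinker, and the idea that no block should "stick out" beyond the top block all come from [6]. That paper contains the only earlier proof we know.

The first two observations replace its reduction of the empirical optimization problem to an asymptotic one. That reduction needs a priori bounds on minimizers, uniform convergence of the pivot, and a concentration lemma for averaging the bulk eigenvalues. The concentration lemma is stated for nonrandom eigenvalues and then applied to the random minimizer. Our bound is pathwise, so this difficulty does not arise. The third observation replaces the chain of monotonicity lemmas and the argument by contradiction behind Theorem 4.2.1 of [6].

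The supporting tools are known, and we include their proofs. The block form of Lemma 2.3 is from [5]. The sign-change argument, and the optimality of scaling to equal diagonal entries, go back to Forsythe and Straus [7]. In Lemma 2.2, the outlier overlaps are those of Paul [12] and Benaych-Georges and Nadakuditi [3], and much sharper bulk estimates are in [4]. We obtain both from the spectral measure in the direction of a spike, the approach of Noiry [11]; see also [1].

## 2. Basic Tools

### 2.1 Spiked Model Asymptotics

Let $\ell_+=1+\sqrt\gamma$ and $\lambda_\pm=(1\pm\sqrt\gamma)^2$. For $\ell=1+x\ge\ell_+$, set
$$\lambda(\ell)=1+\gamma+x+\frac\gamma x,\qquad c(\ell)=\sqrt{\frac{x^2-\gamma}{x(x+\gamma)}}.$$
The function $\lambda(\cdot)$ is strictly increasing on this range. For $\ell<\ell_+$, set $\lambda(\ell)=\lambda_+$ and $c(\ell)=0$. Write $s=\sqrt{1-c^2}>0$. Solving $c^2=\frac12$ shows that $\ell_1^+>\ell_+$ and that
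$$c\ge s\iff \ell\ge\ell_1^+. \tag{2.1}$$

The following is the only random matrix result we use without proof.

**Theorem 2.1 (Eigenvalue Limits; [10] and [2, Theorems 1.1–1.3]).** *Almost surely, the empirical distribution of the $\lambda_{j,n}$ converges weakly to the Marčenko–Pastur law. This law has density $\sqrt{(\lambda_+-t)(t-\lambda_-)}/(2\pi\gamma t)$ on $[\lambda_-,\lambda_+]$ and mass $(1-1/\gamma)_+$ at $0$. Moreover, with $\ell_{r+1}=1$, almost surely*
$$\lambda_{j,n}\to\lambda(\ell_j)\quad(j\le r+1),\qquad \lambda_{\min(n,p),n}\to\lambda_-.$$

**Lemma 2.2 (Eigenvector Overlaps).** *Almost surely, the eigenvectors $u_i$ and $v_j$ can be chosen so that*
$$u_i'v_j\to c(\ell_i)\,\delta_{ij}\quad(i,j\le r),\qquad \max_{2\le j\le p}|u_1'v_j|\to0.$$

From here on, we fix a realization for which these limits hold, and use these eigenvectors. The rest of the argument is deterministic.

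### 2.2 The Two-by-Two Blocks

The loss is the ratio of the extreme eigenvalues of $\hat\Sigma^{-1}\Sigma$. Define
$$B(\ell)=I_2+(\ell-1)\binom cs\binom cs',\qquad N(\ell,\eta)=\operatorname{diag}(\eta,1)^{-1}B(\ell).$$

**Lemma 2.3 (Block Form).** *Let $\hat\Sigma=I+\sum_{i\le r}(\eta_{i,n}-1)v_iv_i'$, where $\eta_{i,n}\to\eta_i>0$. Then $p-2r$ eigenvalues of $\hat\Sigma^{-1}\Sigma$ equal $1$, and the other $2r$ converge to those of the blocks $N(\ell_i,\eta_i)$.*

We record the algebra of one block. The matrix $B(\ell)$ has eigenvalues $\ell$ and $1$. Its diagonal entries are
$$f=\ell c^2+s^2,\qquad g=\ell s^2+c^2,\qquad\text{with}\quad f+g=\ell+1.$$
Put $b=f/\ell$. For $\ell=1+x\ge\ell_+$, the formula for $c$ gives
$$b=\frac{x}{x+\gamma},\qquad g=2+(\gamma-1)b. \tag{2.2}$$
Thus $b$ increases strictly with $\ell$, starting from $b(\ell_+)=1/\ell_+$. Since $\det B=\ell$, the correlation coefficient of $B(\ell)$ is $\sqrt{1-1/(bg)}$. By (2.2), this is the $\rho(\ell)$ of (1.1).

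Finally, the eigenvalues of $N(\ell,\eta)$ have product $\ell/\eta$, and they are the roots of
$$P(q)=\frac1\ell\det\big(B(\ell)-q\operatorname{diag}(\eta,1)\big)=1-bq+\frac\eta\ell\,q(q-g). \tag{2.3}$$

## 3. A Lower Bound over all Orthogonally Equivariant Procedures

The reflection $I-2v_jv_j'$ commutes with $S$. By equivariance it commutes with $\hat\Sigma(S)$, so $v_j$ is an eigenvector of $\hat\Sigma(S)$. Every OE estimate with finite loss therefore lies in
$$\mathcal D_n=\Big\{\sum_{j=1}^p d_jv_jv_j' : d_1,\dots,d_p>0\Big\}.$$

**Lemma 3.1 (Lower Bound).** $\displaystyle\liminf_{n\to\infty}\ \inf_{\hat\Sigma\in\mathcal D_n}L(\hat\Sigma,\Sigma)\ge\kappa_1^*(\ell_1;\gamma).$

## 4. The Optimal Shrinker

### 4.1 The Top Spike

For $\ell_1\ge\ell_1^+$, write $f_1,g_1,\rho_1$ for the values of $f,g,\rho$ at $\ell_1$, and set
$$\eta_1^*=f_1/g_1,\qquad \sigma=g_1(1-\rho_1),\qquad \tau=g_1(1+\rho_1).$$
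Then $\tau/\sigma=\kappa_1^*(\ell_1;\gamma)$.

**Lemma 4.1 (The Top Block).** *Let $\ell_1\ge\ell_1^+$. The eigenvalues of $N(\ell_1,\eta_1^*)$ are $\sigma$ and $\tau$, and*
$$0<\sigma\le1<\ell_+<\tau\le\ell_1.$$

At $\ell_1=\ell_1^+$ we have $\eta_1^*=1$, and hence $\tau=\ell_1$. Setting $\tau=\ell_1$ for $\ell_1<\ell_1^+$ therefore makes $\tau=\tau(\ell_1,\gamma)$ continuous.

### 4.2 The Multi-spike Case

For $1<\ell\le\ell_1$, with $b$ and $g$ evaluated at $\ell$, define
$$
\eta_m^*(\ell;\ell_1,\gamma)=\begin{cases}1, & \ell\le\tau,\\[1mm] \dfrac\ell\tau\cdot\dfrac{b\tau-1}{\tau-g}, & \tau<\ell\le\ell_1.\end{cases} \tag{4.1}
$$
This is the shrinker of [6, Theorem 4.2.1], whose notation is $\nu_-^{1,*}=1/\tau$ and $a=g/\ell$.

**Lemma 4.2 (No Sticking Out).** *The function $\eta_m^*$ is well defined, at least $1$, and jointly continuous in $(\ell,\ell_1,\gamma)$. If $\ell_1\ge\ell_1^+$, then for every $\ell\in(1,\ell_1]$ both eigenvalues of $N(\ell,\eta_m^*(\ell;\ell_1,\gamma))$ lie in $[\sigma,\tau]$.*

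### 4.3 The Data-Driven Procedure

Estimate the spikes by inverting $\lambda(\cdot)$ at the observed aspect ratio. That is, let $\hat\ell_j\ge\ell_+(\gamma_n)$ solve
$$\lambda(\hat\ell_j;\gamma_n)=\max\{\lambda_{j,n},\lambda_+(\gamma_n)\}.$$
The estimator in Theorem 1.2 is the OE procedure
$$\hat\Sigma^e=\sum_{j=1}^p\eta^e_j\,v_jv_j',\qquad \eta_j^e=\eta_m^*(\hat\ell_j;\hat\ell_1,\gamma_n).$$

**Lemma 4.3 (Upper Bound).** $\displaystyle\limsup_{n\to\infty}L(\hat\Sigma^e,\Sigma)\le\kappa_1^*(\ell_1;\gamma).$

## 5. Conclusion

The proof shows why the optimal loss depends on the spikes only through $\ell_1$. The plane of $u_1$ and $v_1$ already forces a loss of $\kappa_1^*$, even on an oracle. Every smaller spike can then be fitted inside the spectral interval of the top block, at no further cost.

## Appendix A. Deferred Proofs

### A.1 Proofs for Section 1

**Proof of Theorems 1.1 and 1.2.** By the reflection argument in Section 3,
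$$\inf_{\mathcal D_n}L(\hat\Sigma,\Sigma)\ \le\ \inf_{OE}L(\hat\Sigma,\Sigma)\ \le\ L(\hat\Sigma^e,\Sigma).$$
Lemmas 3.1 and 4.3 show that all three terms tend to $\kappa_1^*(\ell_1;\gamma)$. ∎

### A.2 Proofs for Section 2

**Proof of Lemma 2.2.** Let $u$ be a nonrandom unit eigenvector of $\Sigma$ with eigenvalue $\ell=1+x>1$, and put $\mu_n=\sum_j(u'v_j)^2\delta_{\lambda_{j,n}}$. All limits in $n$ below are almost sure.

*The limit of $\mu_n$.* In an orthonormal basis beginning with $u$, write
$$S=\begin{pmatrix}u'Su&h'\\ h&M\end{pmatrix}.$$
The data column $Xu\sim N(0,\ell I_n)$ is independent of the other columns. Hence $u'Su\to\ell$ and, given $M$, we have $h\sim N(0,\ell M/n)$.

Fix $z$ with $\operatorname{Im}z>0$. Given $M$, the form $h'(z-M)^{-1}h$ is a weighted sum of $p-1$ independent $\chi_1^2$ variables. The weights are $\ell m_k/(n(z-m_k))=O(1/n)$, where the $m_k$ are the eigenvalues of $M$. The fourth central moment is thus $O(n^{-2})$, so by Borel–Cantelli the form differs from the sum of its weights by $o(1)$. The $m_k$ interlace the $\lambda_{j,n}$, so Theorem 2.1 gives
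$$h'(z-M)^{-1}h\to\frac{\ell}{2\pi}\int_{\lambda_-}^{\lambda_+}\frac{\sqrt{(\lambda_+-t)(t-\lambda_-)}}{z-t}\,dt=\frac{\ell\gamma}{\zeta}.$$
This is the usual Stieltjes transform of a semicircle, with $\zeta$ defined by
$$z=1+\gamma+\zeta+\gamma/\zeta,\qquad|\zeta|>\sqrt\gamma.$$
By the Schur complement formula,
$$\int\frac{d\mu_n(t)}{z-t}=\frac1{z-u'Su-h'(z-M)^{-1}h}\ \to\ G(z)=\frac{\zeta}{(\zeta+\gamma)(\zeta-x)}.$$
Apply this on a countable dense set of $z$. The supports of the $\mu_n$ stay bounded, so $\mu_n$ converges weakly to a probability measure $\mu$ with transform $G$.

*The atoms of $\mu$.* Let $z$ descend vertically to a real $t$. Along a subsequence, $\zeta\to\zeta_0$, where $|\zeta_0|\ge\sqrt\gamma$ and $t=1+\gamma+\zeta_0+\gamma/\zeta_0$. Therefore
$$\mu\{t\}=\lim\,(z-t)G(z)=\lim\frac{(\zeta-\zeta_0)(\zeta-\gamma/\zeta_0)}{(\zeta+\gamma)(\zeta-x)}.$$
This vanishes except possibly in two cases:

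- $\zeta_0=x$, which means that $\ell\ge\ell_+$ and $t=\lambda(\ell)$. The mass is $c(\ell)^2$.
- $\zeta_0=-\gamma$, which means that $\gamma\ge1$ and $t=0$. The mass is $(\gamma-1)/(\gamma+x)$, which is zero if $\gamma=1$.

*The overlaps.* Let $J=\{j\le r:\ell_j=\ell\}$ if $\ell>\ell_+$, and let $J=\emptyset$ otherwise. Let $K=\{j:n<j\le p\}$ if $\gamma>1$, and let $K=\emptyset$ otherwise. By Theorem 2.1, every sufficiently small interval about an atom eventually contains exactly the eigenvalues indexed by $J$ (for the atom $\lambda(\ell)$) or by $K$ (for the atom $0$). Hence
$$\sum_{j\in J}(u'v_j)^2\to c(\ell)^2,\qquad \max_{j\notin J\cup K}(u'v_j)^2\to0. \tag{A.1}$$
For the second limit, note that weights bounded below along a subsequence would produce another atom of $\mu$, at a limit point of the corresponding eigenvalues.

*The choice of eigenvectors.* If $J\neq\emptyset$, let $C=(u_i'v_j)_{i,j\in J}$. Applying (A.1) to the vectors $u_i$ and $(u_i+u_k)/\sqrt2$, for distinct $i,k\in J$, gives $CC'\to c(\ell)^2I$. Rotate $(u_i)_{i\in J}$ by the orthogonal polar factor of $C$; for a simple spike this is just a choice of sign. This turns $C$ into $(C'C)^{1/2}\to c(\ell)I$ and preserves the second limit in (A.1). Do this for each spike value.

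Finally, if $\gamma>1$, the $v_j$ with $j\in K$ all have eigenvalue $0$. Rotate them so that they have equal overlaps with $u_1$. Each such overlap is then at most $(p-n)^{-1/2}$ in absolute value, which tends to $0$. ∎

**Proof of Lemma 2.3.** Let $F=[u_1,v_1,\dots,u_r,v_r]$ and $\Gamma=F'F$. Write $F=W\Gamma^{1/2}$ with $W'W=I_{2r}$. Both $\Sigma$ and $\hat\Sigma$ act as the identity on the orthogonal complement of the columns of $W$.

In the coordinates given by $W$, the vectors $u_i,v_i$ are the columns of $\Gamma^{1/2}$. By Lemma 2.2 and continuity of the matrix square root, they converge to $r$ pairs of unit vectors in mutually orthogonal planes, the $i$th pair having inner product $c(\ell_i)$. In the $i$th plane, choose coordinates in which the limits of $v_i$ and $u_i$ are $(1,0)'$ and $(c,s)'$. There, the limits of $\Sigma$ and $\hat\Sigma$ are $B(\ell_i)$ and $\operatorname{diag}(\eta_i,1)$. Continuity of eigenvalues finishes the proof. ∎

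### A.3 Proofs for Section 3

**Proof of Lemma 3.1.** Put $v=v_1$ and write $u_1=c_nv+s_nw$, where $w\perp v$ is a unit vector and $s_n\ge0$. By Lemma 2.2, $(c_n,s_n)\to(c,s)=(c(\ell_1),s(\ell_1))$. For $2\le i\le r$, we have $u_i'v\to0$ and $u_i'w=-c_nu_i'v/s_n\to0$. So the matrix of the quadratic form $\Sigma$ in the basis $(v,w)$ tends to $B(\ell_1)$.

Take any $\hat\Sigma\in\mathcal D_n$, with loss $L$. Then $v'\hat\Sigma w=0$. Since the loss is scale invariant, we may assume that
$$\hat\Sigma\preceq\Sigma\preceq L\hat\Sigma.$$

*Case I: $\ell_1\ge\ell_1^+$.* Let
$$y_\pm=\frac{v}{\sqrt{v'\Sigma v}}\pm\frac{w}{\sqrt{w'\Sigma w}}.$$
The form $\hat\Sigma$ takes the same value at these two vectors, so
$$y_+'\Sigma y_+\le L\,y_+'\hat\Sigma y_+=L\,y_-'\hat\Sigma y_-\le L\,y_-'\Sigma y_-.$$
Since $y_\pm'\Sigma y_\pm\to2(1\pm\rho(\ell_1))$, we get $L\ge\kappa_1^*(\ell_1;\gamma)-o(1)$.

*Case II: $\ell_1<\ell_1^+$.* Let $y=s_nv-c_nw$. Then $y'\hat\Sigma y\le y'\Sigma y=1+o(1)$. Also, because $\hat\Sigma$ is diagonal in the basis $(v_j)$,
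$$w'\hat\Sigma w\le\sum_{j\ge2}(w'v_j)^2\,v_j'\Sigma v_j\le1+\operatorname{tr}(\Sigma-I)\max_{j\ge2}(w'v_j)^2=1+o(1).$$
The last step uses Lemma 2.2, the identity $w'v_j=u_1'v_j/s_n$ for $j\ge2$, and the fact that $\operatorname{tr}(\Sigma-I)$ is constant.

The values of the form $\hat\Sigma$ at $w$, $u_1$ and $y$ are
$$\theta\,v'\hat\Sigma v+(1-\theta)\,w'\hat\Sigma w,\qquad\text{with }\theta=0,\ c_n^2,\ s_n^2\text{ respectively}.$$
By (2.1), $c_n^2<s_n^2$ for large $n$. So the value at $u_1$ lies between the other two, and is at most $1+o(1)$. Therefore
$$\ell_1=u_1'\Sigma u_1\le L\,u_1'\hat\Sigma u_1\le L\,(1+o(1)).$$

In both cases the $o(1)$ terms do not depend on $\hat\Sigma$, so we may take the infimum over $\mathcal D_n$. ∎

### A.4 Proofs for Section 4

**Proof of Lemma 4.1.** The matrix $N(\ell_1,\eta_1^*)=g_1\operatorname{diag}(f_1,g_1)^{-1}B(\ell_1)$ is similar to
$$g_1\begin{pmatrix}1&\rho_1\\ \rho_1&1\end{pmatrix},$$
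so its eigenvalues are $\sigma$ and $\tau$. They are positive because $\rho_1<1$.

By (2.1), $1\le g_1\le f_1\le\ell_1$, so $1\le\eta_1^*\le\ell_1$. In particular $\operatorname{diag}(\eta_1^*,1)\succeq I_2$. Comparing Rayleigh quotients with those of $B(\ell_1)$ gives $\sigma\le1$ and $\tau\le\ell_1$.

Since $\ell_+(\ell_+-2)=\gamma-1$, equation (2.2) gives $\ell_+(\ell_+-g)=(\gamma-1)(1-b\ell_+)$. For the top block, (2.3) therefore factors at $q=\ell_+$:
$$P(\ell_+)=\big(1-b(\ell_1)\,\ell_+\big)\Big(1+(\gamma-1)\frac{\eta_1^*}{\ell_1}\Big).$$
The first factor is negative because $\ell_1>\ell_+$. The second is positive because $0<\eta_1^*/\ell_1\le1$. So $\ell_+$ lies strictly between the roots of $P$, and $\tau>\ell_+$. ∎

**Proof of Lemma 4.2.** If $\ell_1<\ell_1^+$, then $\eta_m^*\equiv1$, so assume that $\ell_1\ge\ell_1^+$. For $\ell\le\tau$ the block is $B(\ell)$, whose eigenvalues $1$ and $\ell$ lie in $[\sigma,\tau]$.

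For $\tau\le\ell\le\ell_1$, consider
$$\psi(\ell)=\frac{\tau-g}{b\tau-1}=\frac{\tau-2-(\gamma-1)b}{b\tau-1}.$$
The denominator is positive, because $b>1/\ell_+$ and $\tau>\ell_+$. Thus $\psi$ is a linear-fractional function of the increasing quantity $b$, with no pole on this interval, and so it is monotone. Its endpoint values are as follows.

- At $\ell=\tau$, we have $b\tau=f$ and $f+g=\tau+1$. Hence $\psi(\tau)=1$.
- At $\ell=\ell_1$, the equation $P(\tau)=0$ for the top block gives $\psi(\ell_1)=\ell_1/(\eta_1^*\tau)=\sigma$.

So $\sigma\le\psi\le1$ throughout. The second formula in (4.1) reads $\eta=\ell/(\tau\psi(\ell))$. It is therefore finite, at least $1$, and equal to $1$ at $\ell=\tau$. With this $\eta$, (2.3) gives $P(\tau)=0$. The eigenvalues of $N(\ell,\eta)$ are then $\tau$ and $\ell/(\eta\tau)=\psi(\ell)$, and both lie in $[\sigma,\tau]$.

The two formulas in (4.1) are continuous in $(\ell,\ell_1,\gamma)$ on the relatively closed sets $\{\ell\le\tau\}$ and $\{\ell_1\ge\ell_1^+,\ \ell\ge\tau\}$. These sets cover the domain, and the formulas agree on their intersection. This proves joint continuity. ∎

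**Proof of Lemma 4.3.** By Theorem 2.1, $\hat\ell_j\to\max(\ell_j,\ell_+)$ for $j\le r+1$.

If $\ell_1<\ell_1^+$, then eventually $\hat\ell_1<\ell_1^+(\gamma_n)$. In that case $\hat\Sigma^e=I$, and the loss is $\ell_1=\kappa_1^*(\ell_1;\gamma)$.

If $\ell_1\ge\ell_1^+$, Lemma 4.1 gives
$$\tau(\hat\ell_1,\gamma_n)\to\tau>\ell_+=\lim\hat\ell_{r+1}.$$
So eventually $\eta_j^e=1$ for all $j>r$. For $j\le r$, continuity gives $\eta_j^e\to\eta_m^*(\ell_j;\ell_1,\gamma)$, where the limit is $1$ if $\ell_j\le\ell_+$. By Lemmas 2.3 and 4.2, all limiting eigenvalues of $(\hat\Sigma^e)^{-1}\Sigma$ lie in $[\sigma,\tau]$. Hence
$$\limsup_{n\to\infty} L(\hat\Sigma^e,\Sigma)\le\tau/\sigma=\kappa_1^*(\ell_1;\gamma).$$
∎
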